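\documentclass[10pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbL}{\mathbb L}
\newcommand{\mcI}{\mathcal I}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mfn}{\mathfrak n}
\newcommand{\mfu}{\mathfrak u}

\begin{document}

\title{Deciding isotopy of embeddings in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
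\maketitle

\begin{abstract}
We show that, for every fixed $d$, one can decide in polynomial time whether two
piecewise linear embeddings of a finite simplicial complex in $\bbR^d$ are
isotopic, provided that the codimension is at least three. For $d\geq5$, the
question is undecidable in all smaller codimensions. The ambient space may also
be any compact simply connected manifold given on the input. Controlled surgery
turns the question into an equivalence problem for diagrams of simply connected
spaces, and nilpotent quotients of loop groupoids turn the latter into a single
orbit problem for a unipotent group of integer matrices.
\end{abstract}

\section{Introduction}

We study the algorithmic form of the knotting problem: given two piecewise
linear (PL) embeddings $f,g\colon K\to M$ of a finite simplicial complex in a
manifold, decide whether an ambient isotopy of $M$ carries $f$ to $g$. There are
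two known obstacles. If $M$ may have an arbitrary fundamental group, the case
$K=S^1$ contains the word problem. In codimension two, Nabutovsky and Weinberger
\cite{NW1} proved undecidability for $K=S^{d-2}$ and $M=\bbR^d$, for each
$d\geq5$. Our main result says that, in the absence of these obstacles, the
problem is tractable.

\begin{mainthm}\label{thm:A}
For every fixed $d$, there is a polynomial-time algorithm that, given a finite
simplicial complex $K$ of dimension at most $d-3$ and PL embeddings
$f,g\colon K\to\bbR^d$, decides whether $f$ and $g$ are ambient isotopic.
\end{mainthm}

Thus, for $d\geq5$, isotopy of complexes of dimension at most $k$ in $\bbR^d$ is
decidable in polynomial time when $k\leq d-3$ and is undecidable otherwise.

A polynomial algorithm was available in the metastable range $2d>3(k+1)$. There,
the Haefliger--Weber theorem \cite{Weber} reduces isotopy to equivariant
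homotopy of maps to a sphere, which is handled by \v{C}adek, Kr\v{c}\'al and
Vok\v{r}\'inek \cite{CKV} and by Filakovsk\'y and Vok\v{r}\'inek \cite{FV}.
Outside this range the reduction fails, and the existence of an embedding is
NP-hard to decide \cite{MTW}; Manin and Weinberger \cite{MW} report evidence
that the classification of all embeddings is undecidable in most of these
dimensions. For two given embeddings of a simply connected manifold, Nabutovsky
and Weinberger \cite{NW2} outlined a decision procedure based on arithmetic
groups, with no bound on its running time. The point of Theorem~\ref{thm:A} is
that the running time is polynomial in the whole range of codimension at least
three. We prove it for general ambient manifolds.

\begin{mainthm}\label{thm:B}
For every fixed $d$, there is a polynomial-time algorithm that, given a compact
simply connected PL $d$-manifold $M$, a finite simplicial complex $K$ of
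dimension at most $d-3$ and PL embeddings $f,g\colon K\to\inte M$, decides
whether $f$ and $g$ are ambient isotopic.
\end{mainthm}

The manifold is given by a combinatorial triangulation. Each embedding is given
by a subdivision of $K$ whose simplices it maps affinely into simplices of $M$,
with all coordinates rational and written in binary. The hypotheses on the input
are promises and are not checked. The degree of the polynomial grows very quickly
with $d$, and we make no claim about the smooth category.

\subsection*{Rigid diagrams}

The computational content of Theorem~\ref{thm:B} is a statement about diagrams
of spaces. Let $\mcI$ be a finite poset with a greatest element. A
\emph{dissected complex} is a finite simplicial set $X$ whose simplices carry
labels $\ell(x)\in\mcI$ with $\ell(d_jx)\leq\ell(x)=\ell(s_jx)$. Its
\emph{pieces} are the simplicial subsets $X(i)=\{x\mid\ell(x)\leq i\}$. A
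continuous map, homotopy, chain map or chain homotopy is \emph{dissected} if it
takes the $i$-th piece to the $i$-th piece for all $i$.

Suppose that $X$ and $Y$ have a common simplicial subset $A$, with the same
labels. A map is \emph{relative to $A$} if it is the identity on $A$, and a
homotopy is relative to $A$ if it is stationary there. An \emph{equivalence
relative to $A$} is a map with a homotopy inverse, all maps and homotopies being
dissected and relative to $A$.

Let $\mfn=\mfn(X,A)$ be the ring, without unit, of dissected chain maps
$C(X)\to C(X)$ that vanish on $C(A)$. We call $(X,A)$ \emph{$r$-rigid} if every
product of $r$ elements of $\mfn$ induces zero on the homology of all pieces.

\begin{mainthm}\label{thm:C}
Fix $n\geq1$. Let there be given a poset $\mcI$ whose chains have at most $n$
elements, dissected complexes $X$, $Y$ of dimension at most $n$ with simply
connected pieces, and a common simplicial subset $A$ such that $(X,A)$ is
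$n$-rigid. Then one can decide in polynomial time whether there exists an
equivalence $X\to Y$ relative to $A$.
\end{mainthm}

The poset is a part of the input. Some hypothesis such as rigidity is needed
before one can search for extensions at all, because the general extension
problem is undecidable \cite{CKMVW2}. The one-element poset already gives the
following statement, which is Theorem~A of \cite{FV} with the running time
stated in the preprint version of that paper.

\begin{maincor}\label{cor:D}
For $Z$ of fixed dimension, one can decide in polynomial time whether two
simplicial maps $f,g\colon Z\to Z'$ to a finite simply connected simplicial set
are homotopic relative to a given simplicial subset $Z_0\subseteq Z$ on which
they agree.
\end{maincor}

\subsection*{Origin of the methods}

The reduction of Theorem~\ref{thm:B} to Theorem~\ref{thm:C} is a version for
polyhedra of the theorem of Browder, Casson, Haefliger, Sullivan and Wall
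\cite[Chapter~11]{Wall}, by which embeddings in codimension three are governed
by homotopy theory; see also \cite{Weinberger}. The idea of using that theorem
for algorithms is from \cite{NW2}.

Our proof of Theorem~\ref{thm:C} does not use Postnikov towers or the effective
homology of \cite{CKMVW1,CKV,FV}. It uses Curtis' theorem \cite{Curtis} on
nilpotent quotients of free simplicial groups, which Wilkerson \cite{Wilkerson}
applied to groups of self-equivalences. The nilpotence of the groups that appear
reflects a theorem of Dror and Zabrodsky \cite{DZ}. The stabilization in
Section~\ref{s:chains} goes back to J.\,H.\,C.~Whitehead, and the successive
computation of kernels in Section~\ref{s:unipotent} follows \cite{FV}. What
makes the running time polynomial is that all equivalences become strict
automorphisms, represented by unipotent matrices of polynomial size.

\subsection*{Notation}

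We write $I=[0,1]$, $C(X)$ for normalized integral chains, and $\Gamma_j$ for
the terms of the lower central series, $\Gamma_1$ being the whole group. Simply
connected spaces are nonempty and connected. Two PL embeddings are
\emph{isotopic} if they are related by a PL ambient isotopy that is fixed on
$\partial M$. A quantity is \emph{bounded} if it is at most a function of the
fixed parameter $d$ or $n$. Linear algebra over $\bbZ$ (solving systems,
kernels, Smith normal forms) takes polynomial time \cite{KB}.

\section{Dissections}

The usual arguments of homotopy theory apply to dissected complexes. One proceeds
simplex by simplex and treats a simplex labelled $i$ inside the $i$-th piece of
the target. In this way we will use homotopy extension and lifting, cellular and
simplicial approximation, and compression into highly connected subspaces. We
will also use the Whitehead theorem: if all pieces are simply connected, a
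dissected map relative to $A$ that induces isomorphisms on the homology of all
pieces is an equivalence relative to $A$.

\subsection*{The dissection associated with an embedding}

Let $M$, $K$, $f$ be as in Theorem~\ref{thm:B}, with $K$ nonempty. Suppose that
$T$ is a triangulation of $M$ \emph{adapted} to $f$, i.e.\ $f$ is a simplicial
isomorphism onto a full subcomplex of $T$. For now we identify $K$ with $f(K)$.
Let $B=c*K$ be the cone on $K$ and let
\[p=p_f\colon M\to B\]
be the simplicial map that fixes the vertices of $K$ and sends all other
vertices to $c$. By fullness, $p^{-1}(x)=\{x\}$ for $x\in K$. Also
$p(\partial M)\subseteq\{c\}$.

For $b\in B$, let $b_v$ be its barycentric coordinates and let $\supp b$ be the
simplex spanned by the vertices with $b_v>0$. Each $x\in M$ is a convex
combination $x=\sum_vp(x)_v\,x_v$ within its carrier simplex. Here $x_v=v$ for
$v\in K$, and $x_c\in p^{-1}(c)$ is unique when $p(x)_c>0$. For
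$\supp b\subseteq\supp p(x)$, we put
\[r(x,b)=\sum\nolimits_vb_v\,x_v.\]
This is continuous in $(x,b)$, and satisfies $p\,r(x,b)=b$ and $r(x,p(x))=x$.
For a nonempty simplex $\rho$ of $B$, let
\[
M(\rho)=\{x\mid p(x)_v=\max\nolimits_wp(x)_w\text{ for all }v\in\rho\},\qquad
O(\rho)=\{x\mid p(x)_v>0\text{ for all }v\in\rho\}.
\]
Then $M(\rho)\subseteq O(\rho)$, and $M(\rho)$ meets every simplex of $T$ in a
convex set. The intersection $M(\rho)\cap M(\rho')$ is $M(\rho\cup\rho')$ if
$\rho\cup\rho'$ is a simplex, and is empty otherwise. The same holds for the
open sets $O(\rho)$, and $O(c)=M\setminus K$.

\begin{lem}\label{l:pieces}
For a simplex $\sigma$ of $K$, the set $M(\sigma)$ is a PL ball of dimension
$d-\dim\sigma$ whose boundary is the union of the $M(\rho)$ with
$\rho\supsetneq\sigma$. For every $\rho$, the inclusion
$M(\rho)\subseteq O(\rho)$ is a homotopy equivalence. All $M(\rho)$ and all
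point inverses of $p$ are simply connected.
\end{lem}

\begin{proof}
Form a derived subdivision of $T$ by starring each simplex $t$ at a point that
$p$ sends to the barycentre of $p(t)$. Then $M(\rho)$ is the subcomplex spanned
by the starring points of the $t$ with $p(t)\supseteq\rho$. For $\rho=\sigma$,
this is the cell dual to $\sigma$, which gives the first claim.

Let $\hat\rho$ be the barycentre of $\rho$. The homotopy
$r(x,(1-s)p(x)+s\hat\rho)$ retracts both $O(\rho)$ and $M(\rho)$ onto
$p^{-1}(\hat\rho)$. It remains to consider point inverses. Over $K$, they are
points. The inverse image of $c$ is a deformation retract of $M\setminus K$.
Over an interior point of $c*\sigma$, we get the full subcomplex of
$\lk_T\sigma$ on the vertices outside $K$, which is a deformation retract of
$\lk_T\sigma\setminus\lk_K\sigma$. Now $\lk_T\sigma$ is a sphere of dimension
at least two. In both cases, a subpolyhedron of codimension at least three has
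been removed from a simply connected manifold, so the result is simply connected
by general position.
\end{proof}

Let $\mcI$ be the set of all simplices of $B$, including $\emptyset$, ordered by
reverse inclusion. Choose a triangulation of $M$, with ordered vertices, in
which all $M(\rho)$ are subcomplexes. We define a dissected complex $X_f$ with
underlying space $M\times I$ by
\[X_f(\emptyset)=M\times I,\qquad X_f(\rho)=M(\rho)\times1\quad(\rho\neq\emptyset),\]
and we put $A=(M\times0)\cup(\partial M\times I)$. The labels on $A$ do not
depend on $f$: they are $c$ on $\partial M\times1$ and $\emptyset$ elsewhere.

\begin{prop}\label{p:rigid}
The pair $(X_f,A)$ is $2$-rigid.
\end{prop}

\begin{proof}
Let $\nu\in\mfn$ and $\phi=1+\nu$. Then $\phi$ preserves the chains of every
union of pieces, in particular of $M=M\times1$. Since $A$ is a deformation
retract of $M\times I$, the map $\phi$ induces the identity on $H_*(M\times I)$
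and on $H_*(M\times I,\partial M\times I)$. Hence it induces the identity on
$H_*(M)$, on $H_*(M,\partial M)$, and on the homology of the balls $M(\sigma)$.

These balls are the cells of a relative CW structure on $(M,M(c))$. The map
$\phi$ acts on $H_*(M(\sigma),\partial M(\sigma))\cong\bbZ$ by an integer
$\lambda_\sigma$. For a vertex $v$, we have $\lambda_v=1$, because $\phi$ fixes
the fundamental class of $M$. If $\sigma$ is a facet of $\tau$, the incidence
number of the cells $M(\sigma)$ and $M(\tau)$ is $\pm1$, and so
$\lambda_\tau=\lambda_\sigma$. Thus $\phi$ is the identity on the cellular
chains of $(M,M(c))$ and of each $(M(\sigma),M(c*\sigma))$.

Consequently, $\nu$ acts as zero on the outer terms of the exact sequence
\[H_{j+1}(M(\sigma),M(c*\sigma))\to H_j(M(c*\sigma))\to H_j(M(\sigma))\]
and of the corresponding sequence for $(M,M(c))$. A product of two such maps
therefore vanishes on the middle terms.
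\end{proof}

\section{Deciding the existence of an isotopy}

\subsection*{Results from geometric topology}

We quote two groups of results. A \emph{concordance} is an embedding
$P\times I\to Q\times I$ under which the preimage of $Q\times t$ is $P\times t$
for $t=0,1$.

\begin{thm}\label{t:PL}
Let $P$ be a compact polyhedron, $Q$ a PL manifold without boundary with
$\dim Q\geq\dim P+3$, and $e\colon P\to Q$ a topological embedding.
\begin{enumerate}
\item[(a)] \textup{(Bryant \cite{Bryant})} The map $e$ is a uniform limit of PL
embeddings.
\item[(b)] \textup{(Edwards \cite{Edwards})} For each $\varepsilon>0$, there is
$\delta>0$ such that any two PL embeddings $\delta$-close to $e$ are related by
a compactly supported PL ambient isotopy moving points less than $\varepsilon$.
\item[(c)] \textup{(Hudson \cite{Hudson}, see also \cite{Melikhov})} PL
concordant embeddings $P\to Q$ are related by a compactly supported PL ambient
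isotopy.
\end{enumerate}
\end{thm}

\begin{lem}\label{l:concordance}
If topological embeddings $e_0,e_1\colon K\to\inte M$ are topologically
concordant, then all sufficiently close PL approximations $e_0'$, $e_1'$ of them
are isotopic.
\end{lem}

\begin{proof}
Extend the concordance by products to an embedding
$F\colon K\times[-2,3]\to\inte M\times\bbR$, and let $F'$ be a close PL
approximation of $F$. Apply (b) to the restriction of $F$ to
$K\times([-2,-\frac12]\cup[\frac32,3])$. We obtain a small PL isotopy that makes
$F'$ equal to $e_0'\times\id$ and $e_1'\times\id$ on these two ends. The
restriction of the result to $K\times[-1,2]$ is a PL concordance, and (c)
applies.
\end{proof}

Let a map $p\colon M\to B$ be given. A map $h\colon M'\to M$ is a
\emph{$\delta$-equivalence} if there are a map $h'\colon M\to M'$ and homotopies
$hh'\simeq\id$, $h'h\simeq\id$ whose tracks have diameter less than $\delta$
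after applying $p$ and $ph$ respectively. On $M\times I$, we use the composite
of $p$ with the projection. A simplicial map with simply connected point
inverses is $UV^1$, hence $(\delta,1)$-connected for all $\delta>0$
\cite{Lacher}. So the following results apply to it.

\begin{thm}\label{t:surgery}
Let $p\colon M\to B$ be a $UV^1$ map from a compact manifold of dimension
$d\geq5$ onto a finite polyhedron. For each $\varepsilon>0$, there is $\delta>0$
with the following properties. Let $F\colon W\to M\times I$ be a degree one
normal map of compact topological manifolds that is the identity over
$(M\times0)\cup(\partial M\times I)$ and a $\delta$-equivalence relative to
$\partial M$ over $M\times1$.
\begin{enumerate}
\item[(a)] \textup{(Pedersen--Quinn--Ranicki \cite[Theorem~1 and
\S\S3--5]{PQR}, see also \cite{Ferry})} The map $F$ has a controlled surgery
obstruction in $H_{d+1}(B;\bbL)$, which the assembly map takes to its ordinary
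obstruction in $L_{d+1}(\bbZ)$. If the controlled obstruction vanishes, $F$ is
normally bordant, relative to $\partial W$, to an $\varepsilon$-equivalence.
\item[(b)] \textup{(Quinn's thin $h$-cobordism theorem
\cite[Theorem~2.7]{Quinn})} If $F$ is a $\delta$-equivalence, there is a
homeomorphism $\Pi\colon M\times I\to W$, equal to the identity on
$(M\times0)\cup(\partial M\times I)$, such that all tracks $F\Pi(x\times I)$
have diameter less than $\varepsilon$ in $B$.
\end{enumerate}
\end{thm}

Here $\bbL$ is the simply connected surgery spectrum. Part (a) is the statement
behind the exactness of the controlled surgery sequence at the structure set. We
need it only for contractible $B$, when the assembly map is an isomorphism.

\subsection*{A homotopy criterion for isotopy}

Let $T_f$ and $T_g$ be adapted to $f$ and $g$, for one and the same
triangulation of $K$. We build $X_f$ and $X_g$ on a common triangulation of $M$
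and use subscripts to tell the two dissections apart.

\begin{lem}\label{l:control}
Suppose that there is an equivalence $X_f\to X_g$ relative to $A$. Then, for
every $\delta>0$, the identity of $M$ is homotopic, relative to $\partial M$, to
a map $\bar h$ such that $p_g\bar h$ is $\delta$-close to $p_f$ and $\bar h$ is
a $\delta$-equivalence relative to $\partial M$ with respect to $p_g$.
\end{lem}

\begin{proof}
Restricting to $M\times1$, we get a map $h\colon M\to M$ with
$h(M_f(\rho))\subseteq M_g(\rho)$. It is homotopic to the identity and has a
dissected homotopy inverse, everything relative to $\partial M$. Let
\[\hat M_f=\{(x,b)\in M\times B\mid x\in M_f(\supp b)\}\]
and define $\hat M_g$ likewise. Then $\hat h(x,b)=(h(x),b)$ is a fibre homotopy
equivalence $\hat M_f\to\hat M_g$ over $B$.

We compare $\hat M$ with $M$ for either embedding. The map $r\colon\hat M\to M$
is a map over $B$. For small $\eta>0$, define $\kappa,\beta\colon B\to B$ by
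taking the coordinates of $\kappa b$ and $\beta b$ proportional to
$\min(b_v,\eta)$ and $\max(b_v-\eta,0)$ respectively. Then $\kappa$ preserves
supports, $\beta$ does not increase them, and $\beta\to\id$ uniformly as
$\eta\to0$. The coordinates of $\kappa b$ are maximal at all vertices of
$\supp\beta b$. Hence
\[s(x)=\big(r(x,\kappa p(x)),\ \beta p(x)\big)\]
defines a map $s\colon M\to\hat M$.

We have $rs(x)=r(x,\beta p(x))$, which is joined to $x$ by moving the second
argument linearly. We also have $sr(x,b)=(r(x,\kappa b),\beta b)$. To join
$(x,b)$ to this point, first move $b$ linearly to $\beta b$ and then move $x$
linearly to $r(x,\kappa b)$. The second move stays in $\hat M$, since both of
its end points lie in the intersection of $M(\supp\beta b)$ with the carrier of
$x$, which is convex. The tracks of these homotopies project to segments
$[b,\beta b]$ in $B$, and they are stationary at the points coming from
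$\partial M$.

Put $\bar h=r_g\hat hs_f$. Then $p_g\bar h=\beta p_f$, and $\bar h$ is a
$\delta$-equivalence for small $\eta$. Finally, $r$ is linearly homotopic to the
projection $\hat M\to M$, and the first component of $s$ is linearly homotopic
to the identity. So $\bar h\simeq h\simeq\id$ relative to $\partial M$.
\end{proof}

\begin{prop}\label{p:criterion}
Let $d\geq5$. The embeddings $f$ and $g$ are isotopic if and only if there is an
equivalence $X_f\to X_g$ relative to $A$.
\end{prop}

\begin{proof}
Suppose that an isotopy ends at $h$, with $hf=g$. For $0<\eta\leq1$, let
$q_\eta(x)=r_f(x,b)$, where $b$ is obtained from $p_f(x)$ by multiplying the
$c$-coordinate by $\eta$ and normalizing. These maps fix $\partial M$ and
preserve $M\setminus f(K)$, and $q_1=\id$. As $\eta\to0$, they converge
uniformly on $M_f(\sigma)$ to a map with values in a compact subset of
$f(K)\cap O_f(\sigma)$, which $h$ takes into $O_g(\sigma)$. So, for small
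$\eta$,
\[hq_\eta(M_f(\rho))\subseteq O_g(\rho)\]
holds for all $\rho=\sigma$. It holds for $\rho=c$ as well, and hence, by taking
intersections, for all $\rho$. By Lemma~\ref{l:pieces}, we may compress
$hq_\eta$, relative to $\partial M$, to a map that takes each $M_f(\rho)$ into
$M_g(\rho)$. Together with a homotopy from the identity, this is a dissected map
$X_f\to X_g$ relative to $A$. In the same way we get a map $X_g\to X_f$. By
Proposition~\ref{p:rigid}, both composites are invertible on the homology of the
pieces. So both maps are equivalences.

Conversely, suppose that an equivalence exists. By Theorem~\ref{t:PL}(b), there
is $\delta_0>0$ such that all PL embeddings $\delta_0$-close to $f$ are isotopic
to $f$. Since $p_f^{-1}(x)=\{f(x)\}$ for $x\in K$, compactness gives
$\varepsilon>0$ such that $y$ is $\delta_0/2$-close to $f(x)$ whenever $p_f(y)$
is $2\varepsilon$-close to $x$. We apply Theorem~\ref{t:surgery} to $p_g$. Let
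$\delta_1\leq\varepsilon$ work for $\varepsilon$, and let
$\delta_2\leq\delta_1$ work for $\delta_1$. Take $\bar h$ from
Lemma~\ref{l:control} for $\delta_2$.

A homotopy from the identity to $\bar h$ gives a homotopy equivalence of pairs
$F\colon M\times I\to M\times I$. Its ordinary surgery obstruction is zero. As
$B$ is a cone, its controlled obstruction is zero too. Thus $F$ is normally
bordant, relative to the boundary, to a $\delta_1$-equivalence
$F'\colon W\to M\times I$. Let $\Pi\colon M\times I\to W$ be given by part (b),
and let $\theta\colon M\to M$ be its restriction to $M\times1$. Then
$p_g\bar h\theta$ is $\varepsilon$-close to $p_g$, so $p_f\theta$ is
$2\varepsilon$-close to $p_g$. Evaluating at $g(x)$, we see that $\theta g$ is
$\delta_0/2$-close to $f$.

The normal bordism from $F$ to $F'$ has a surgery obstruction in
$L_{d+2}(\bbZ)$, because $M$ is simply connected. A connected sum with closed
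topological Milnor or Kervaire manifolds removes this obstruction. Surgery and
the $h$-cobordism theorem \cite{Wall,KS} then give a homeomorphism
$W\to M\times I$ that is the identity on the whole boundary. Its composite with
$\Pi$ restricts to a topological concordance from $g$ to $\theta g$. By
Lemma~\ref{l:concordance}, $g$ is isotopic to a close PL approximation of
$\theta g$, and that approximation is isotopic to $f$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B} from
Theorem~\ref{thm:C}]
If $d\leq4$, then $\dim K\leq1$ and $f$, $g$ are homotopic. A homotopy in
general position is a concordance, so the answer is always positive.

Let $d\geq5$. We subdivide $K$ and construct $T_f$, $T_g$, $X_f$ and $X_g$.
Section~\ref{s:poly} shows that this takes polynomial time. By
Lemma~\ref{l:pieces} and Proposition~\ref{p:rigid}, the hypotheses of
Theorem~\ref{thm:C} hold with $n=d+1$. Proposition~\ref{p:criterion} completes
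the proof of Theorem~\ref{thm:B}.

For Theorem~\ref{thm:A}, let $M$ be a simplex containing both images in its
interior. An isotopy in $M$ extends to $\bbR^d$. An isotopy in $\bbR^d$ can be
squeezed to a concordance in $\inte M$, and Theorem~\ref{t:PL}(c) applies.
\end{proof}

The rest of the paper is devoted to Theorem~\ref{thm:C}.

\section{Unipotent groups}\label{s:unipotent}

We say that a group $G$ acts on an abelian group $V$ with \emph{depth} at most
$N$ if $(g_1-1)\cdots(g_N-1)V=0$ for all $g_1,\ldots,g_N\in G$. Equivalently,
$V$ has an invariant filtration of length $N$ with trivial action on the
quotients. Extensions, tensor products and duals of lattices of bounded depth
have bounded depth. Orbit problems are decidable for far more general groups
\cite{GS}, but we need a bound on the running time.

\begin{prop}\label{p:orbit}
Fix $N$. Given generators of a subgroup $G\leq GL_t(\bbZ)$ acting on $V=\bbZ^t$
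with depth at most $N$, and vectors $a,b\in V$, one can decide in polynomial
time whether $b\in Ga$.
\end{prop}

\begin{proof}
Let $V_0=V$ and $V_{j+1}=\sum_g(g-1)V_j$, with $g$ running over the generators.
These subgroups are invariant, $G$ acts trivially on the quotients
$V_j/V_{j+1}$, and $V_N=0$. In particular, $G$ is nilpotent of class less than
$N$. Let $G_j=\{g\in G\mid ga-a\in V_j\}$. The map
\[\chi\colon G_j\to V_j/V_{j+1},\qquad g\mapsto ga-a,\]
is a homomorphism with kernel $G_{j+1}$.

At the start of round $j$, we have generators $g_1,\ldots,g_k$ of $G_j$ and we
have $b-a\in V_j$. This holds for $j=0$. If $b=ga$ with $g\in G$, then $g$ lies
in $G_j$. So we reject unless $b-a=\sum z_i\chi(g_i)$ in $V_j/V_{j+1}$ for some
integers $z_i$. If such integers exist, we replace $b$ by
$(g_1^{z_1}\cdots g_k^{z_k})^{-1}b$, after which $b-a\in V_{j+1}$.

The group $G_{j+1}$ is generated by $[G_j,G_j]$ and by the products
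$g_1^{z_1}\cdots g_k^{z_k}$, where $z$ runs over a basis of the lattice of
solutions of $\sum z_i\chi(g_i)=0$. Since $G_j$ is nilpotent, $[G_j,G_j]$ is
generated by the left-normed commutators of length $2,\ldots,N$ in the $g_i$.
This gives the generators for the next round. After $N$ rounds we have $b=a$ and
we accept.

A round produces at most $k+Nk^N$ generators. Powers are computed from
\begin{equation}\label{e:binomial}
g^z=\sum_{i<N}\binom zi(g-1)^i\qquad(z\in\bbZ),
\end{equation}
in time polynomial in the bit sizes of $g$ and $z$. A product of polynomially
many matrices takes polynomial time. So each round is polynomial, and there are
only $N$ rounds.
\end{proof}

\section{Chain equivalences}\label{s:chains}

In this section, we arrange that $X$ and $Y$ have isomorphic chain complexes and
that all chain maps between them lie, up to homotopy, in one coset of a
unipotent group. All chain maps and chain homotopies are dissected.

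\subsection*{Labelled complexes}

A \emph{labelled complex} is a chain complex $C$ with a finite basis labelled by
$\mcI$, such that for each $i$ the span $C(i)$ of the basis elements with labels
$\leq i$ is a subcomplex. Let $C_{<i}$ be the span of those with labels $<i$,
and put $\bar C_i=C(i)/C_{<i}$. A ring acts with \emph{depth} at most $r$ if all
products of $r$ of its elements act as zero.

\begin{lem}\label{l:graded}
If a ring of chain self-maps of $C$ acts on all $H_*(C(i))$ with depth at most
$r$, then it acts on all $H_*(\bar C_i)$ with depth at most $2^nr$. If all
$C(i)$ are acyclic, so are all $\bar C_i$.
\end{lem}

\begin{proof}
Let the height of $i$ be the largest number of elements of a chain strictly
below $i$. We show by induction that the depth is at most $2^hr$ when $i$ has
height $h$. Filter $C_{<i}$ by the height of labels. The quotients are direct
sums of complexes $\bar C_j$ with $j$ of height $0,\ldots,h-1$. Depth is
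subadditive in exact sequences, so $H_*(C_{<i})$ has depth at most $(2^h-1)r$.
The exact sequence of the pair $(C(i),C_{<i})$ finishes the step. The same
induction proves the second claim.
\end{proof}

By \emph{attaching a disc} with label $i$, we mean forming the wedge of $X$, at
a vertex of $X(i)$, with the quotient of $\Delta^{q+1}$ by its $0$-th horn, for
some $q\geq1$. This adds two nondegenerate simplices $y$ and $x=\partial y$,
both labelled $i$, and no vertices. It changes $X$ by an equivalence relative to
$A$ and preserves rigidity.

\subsection*{The normal form}

\begin{prop}\label{p:normal}
In polynomial time, one can either find that there is no equivalence $X\to Y$
relative to $A$, or replace the input of Theorem~\ref{thm:C} by one with the
same answer, of dimension at most $n+2$, with simply connected pieces and with
the following properties.
\begin{enumerate}
\item[(a)] All vertices of $X$ and of $Y$ lie in $A$.
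\item[(b)] There is given a chain isomorphism $\Phi\colon C(X)\to C(Y)$ relative
to $A$, with a dissected inverse.
\item[(c)] There is given a basis of a subring $\mfu\subseteq\mfn$ with
$\mfu^N=0$ for a bounded $N$. Every chain map $C(X)\to C(Y)$ relative to $A$ is
homotopic, relative to $A$, to $\Phi u$ for some $u$ in the group $U=1+\mfu$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) For each vertex $v$ of $X$ outside $A$, add to $Y$ a copy of $v$ and an edge
joining it to a vertex of $Y(\ell(v))$, both labelled $\ell(v)$. Do the same
with $X$ and $Y$ interchanged. This changes $X$ and $Y$ by equivalences relative
to $A$. Now add all vertices to $A$. The pieces are connected, so any dissected
map can be deformed to fix the vertices, and the answer is unchanged. Enlarging
$A$ preserves rigidity.

(b) Chain maps $\phi\colon C(X)\to C(Y)$ relative to $A$ are the solutions of a
linear system over $\bbZ$. Compute one, and reject if there is none. If an
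equivalence exists, then the composite of $\phi$ with the chain map of its
inverse lies in $1+\mfn$, so it is invertible on the homology of the pieces. We
may therefore also reject unless $\phi$ induces isomorphisms on the homology of
all pieces.

Let $E$ be the mapping cylinder of $\phi$ with the cylinder of $C(A)$ collapsed.
It is a labelled complex. Its basis consists of the nondegenerate simplices of
$X\cup_AY$ and of a shifted copy of each of those in $X\setminus A$. The
quotient $Q=E/C(X)$ has acyclic pieces and vanishes in degree $0$. By
Lemma~\ref{l:graded}, each $\bar Q_i$ is an acyclic complex of free abelian
groups. So we can compute a basis of $\bar Q_i$ consisting of pairs
$\bar y,\partial\bar y$. Lift each $\bar y$ to $y\in E(i)$, and give $y$ and
$\partial y$ the label $i$. Together with the basis of $C(X)$, these elements
form a basis of $E$ that defines the same pieces. This identifies $E$ with the
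chain complex of $X$ with discs attached. The same argument applies to $Y$, and
the composite of the two identifications is $\Phi$.

(c) Let $D=C(X)/C(A)$, and write $\bar\nu_i$ for the map induced on $\bar D_i$
by $\nu\in\mfn$. By Lemma~\ref{l:graded} and the exact sequence of
$C(A)\to C(X)\to D$, the ring $\mfn$ acts on $H_*(\bar D_i)$ with depth at most
$s=2^nn+1$. Compute a basis of $\mfn$ and generators of the graded groups
\[H^j_i=\mfn^j\,H_*(\bar D_i),\qquad H_i^0=H_*(\bar D_i),\qquad H^s_i=0.\]
These groups do not change when discs are attached.

For each $j\geq1$ and each generator of $H^j_i$, represented by a cycle $z$,
attach to both $X$ and $Y$ a disc $(y,x)$ with label $i$ and $\deg x=\deg z$.
Extend $\Phi$ by the identity. Let $P_i^j$ be the span of the cycles $z+x$ so
obtained, let $P^0_i$ be the old group of cycles of $\bar D_i$, and let
$P_i^s=0$. The new group of cycles is then
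\[Z_i=P^0_i\oplus\cdots\oplus P^{s-1}_i,\]
and $P^j_i$ maps onto $H^j_i$. For the enlarged $X$, define
\[\mfu=\{\nu\in\mfn\mid\bar\nu_i(P^j_i)\subseteq P_i^{j+1}\oplus\cdots\oplus
P_i^s\text{ for all $i$ and all $j<s$}\}.\]
This is a subring given by linear equations.

A product of $s$ elements of $\mfu$ kills $Z_i$. Being a chain map, it then
sends $\bar D_i$ into $Z_i$. So a product of $2s$ elements vanishes on every
$\bar D_i$, i.e.\ it strictly lowers labels modulo $C(A)$. It follows that
$\mfu^{2sn+1}=0$.

Every chain map relative to $A$ has the form $\Phi(1+\nu)$ with $\nu\in\mfn$.
Since $\bar\nu_iH_i^j\subseteq H_i^{j+1}$ and the $P^j_i$ are free, there is
$\nu_i'\colon Z_i\to Z_i$ with $\nu_i'(P^j_i)\subseteq P^{j+1}_i$ such that
$\bar\nu_i-\nu_i'$ takes values in boundaries. Choose $t_i\colon Z_i\to\bar D_i$
with $\partial t_i=\bar\nu_i-\nu'_i$. Extend it to $\bar D_i$, of which $Z_i$ is
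a direct summand. Through the bases, the $t_i$ define a dissected map $t$ of
degree one on $C(X)$ that vanishes on $C(A)$. The map
$\nu-\partial t-t\partial$ induces $\nu'_i$ on $Z_i$, and so it lies in $\mfu$.

The whole construction is a bounded sequence of stages, each consisting of
polynomially many independent problems of linear algebra over $\bbZ$. It
therefore takes polynomial time.
\end{proof}

From now on, the input has this form and we put $m=n+2$. By (c), every chain map
relative to $A$ induces isomorphisms on the homology of the pieces. Hence
\emph{every dissected map $X\to Y$ relative to $A$ is an equivalence}, and it
remains to decide whether there is any.

The quotients $(1+\mfu^j)/(1+\mfu^{j+1})$ are isomorphic to $\mfu^j/\mfu^{j+1}$.
So $U$ is generated by the polynomially many elements $1+\nu_1\cdots\nu_j$,
where $1\leq j<N$ and the $\nu$'s belong to the basis of $\mfu$.

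\section{Nilpotent loop groupoids}

\subsection*{The model}

The pieces of $X$ need not have a common base point, so we use loop groupoids
\cite{DK}, \cite[Section~V.7]{GJ} in place of loop groups. For a simplicial set
$Z$, the \emph{$q$-th graph} of $Z$ has the same vertices as $Z$. It has an edge
$[z]$ from the $0$-th to the first vertex of $z$ for every $(q+1)$-simplex $z$
outside the image of $s_0$. This graph is connected if $Z$ is. Let $G_qZ$ be the
free groupoid on it, with paths composed from left to right and with $[s_0z]$
understood as an identity. The formulas
\[d_0[z]=[d_1z][d_0z]^{-1},\qquad d_j[z]=[d_{j+1}z]\quad(j>0),\qquad
s_j[z]=[s_{j+1}z]\]
make $GZ$ a simplicial groupoid.

The functor $G$ has a right adjoint $\overline W$, whose values are Kan
complexes. The unit $Z\to\overline WGZ$ is a weak equivalence, and the homotopy
groups of $\overline W\mathcal H$ are those of the vertex groups of
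$\mathcal H$, shifted by one. A morphism that is bijective on objects and
surjective on arrows induces a Kan fibration.

Let $\mcN^kZ$ be the quotient of $GZ$ by the subgroups $\Gamma_{k+1}$ of all
vertex groups, and put $W^kZ=\overline W\mcN^kZ$. For simply connected $Z$, the
vertex groups of $GZ$ are connected free simplicial groups.

\begin{thm}[Curtis \cite{Curtis}]
If $F$ is a connected free simplicial group, then $\pi_q(\Gamma_jF)=0$ for
$q<\log_2j$.
\end{thm}

We fix $k=2^{m+2}$. For simply connected $Z$, the natural map $Z\to W^kZ$ then
induces isomorphisms on $\pi_q$ for $q\leq m+1$. Moreover, $W^kZ\to W^1Z$ is a
Kan fibration.

The fundamental group of a connected subgraph is a free factor, and hence a
retract, of that of the graph. Therefore $\mcN^k(X(i))$ is a subgroupoid of
$\mcN^kX$, and the same holds for $Y$. We regard these subgroupoids as the pieces
of $\mcN^kX$ and $\mcN^kY$, and the $W^k(Y(i))$ as the pieces of $W^kY$.

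\begin{lem}\label{l:abelian}
For connected $Z$, simplicial maps $Z'\to W^1Z$ correspond naturally and
bijectively to chain maps $C(Z')\to C(Z)$ that send vertices to vertices.
\end{lem}

\begin{proof}
Let $\Ab_qZ$ be the group of $1$-chains of the $q$-th graph. These groups form a
simplicial abelian group. Its normalized complex is $C_{*+1}(Z)$, $*\geq0$, up to
the sign of the differential. The boundary of chains is a simplicial map from
$\Ab Z$ to the constant group $C_0(Z)$. The arrows $v\to w$ of $\mcN^1_qZ$ are
the elements of $\Ab_qZ$ with boundary $w-v$. Thus a morphism $GZ'\to\mcN^1Z$
consists of a map of vertices and of a simplicial homomorphism
$\Ab Z'\to\Ab Z$ compatible with it. Now apply the Dold--Kan correspondence.
\end{proof}

In particular, a chain map $\psi\colon C(X)\to C(Y)$ relative to $A$ induces
homomorphisms $\psi_q\colon\Ab_qX\to\Ab_qY$. Under the Dold--Kan decomposition,
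$\psi_q$ is a direct sum of components of $\psi$. So $U$ acts on $\Ab_qX$ with
depth at most $N$.

A \emph{lift} of $\psi$ is a tuple $\alpha=(\alpha_0,\ldots,\alpha_{m-1})$ of
dissected morphisms of groupoids $\alpha_q\colon\mcN^k_qX\to\mcN^k_qY$ that fix
all objects and all edges coming from $A$, and that induce the maps $\psi_q$. We
do \emph{not} require a lift to commute with faces and degeneracies. If it does,
we call it \emph{simplicial}.

\begin{prop}\label{p:strict}
There is a dissected map $X\to Y$ relative to $A$ if and only if, for some
$u\in U$, the chain map $\Phi u$ has a simplicial lift.
\end{prop}

\begin{proof}
The simplices of $W^kY$ of dimension at most $m$ involve only the groupoids
$\mcN^k_qY$ with $q<m$. Since $\dim X\leq m$, a simplicial lift therefore gives,
by adjunction, a dissected map $X\to W^kY$. On $A$, this is the natural map. The
maps $Y(i)\to W^k(Y(i))$ are $m$-connected, so it can be compressed into $Y$
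relative to $A$.

Conversely, let a dissected map $X\to Y$ relative to $A$ be given. The pieces of
$W^kY$ are Kan complexes. So the composite $X\to Y\to W^kY$ is homotopic,
relative to $A$, to a dissected simplicial map. By Lemma~\ref{l:abelian}, the
projection of the latter to $W^1Y$ is a chain map $\psi$ relative to $A$.

By Proposition~\ref{p:normal}(c), there is a chain homotopy relative to $A$ from
$\psi$ to some $\Phi u$. View it as a chain map
$C(X)\otimes C(\Delta^1)\to C(Y)$ and precompose it with the Alexander--Whitney
map. By Lemma~\ref{l:abelian} again, the result is a dissected homotopy
$X\times\Delta^1\to W^1Y$ relative to $A$. Lift this homotopy along the
fibrations $W^k(Y(i))\to W^1(Y(i))$. Its end is a map $X\to W^kY$ that projects
exactly to $\Phi u$. The adjoint morphism $GX\to\mcN^kY$ factors through
$\mcN^kX$ and is a simplicial lift.
\end{proof}

\subsection*{The group of lifts}

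Let $e\colon v\to w$ be an edge of the $q$-th graph of $X$, with label $i$.
Choose spanning trees of the $q$-th graphs of $X(i)$ and $Y(i)$. They determine
\emph{basic loops} at $w$, which freely generate the respective vertex groups.

Every chain map $\psi$ relative to $A$ has an explicit lift. Indeed, let $\gamma$
be the path from $v$ to $w$ in the tree of $Y(i)$. Then $\psi_q(e)-\gamma$ is a
cycle, so it equals $\sum z_j\gamma_j$, where the $\gamma_j$ are the basic loops.
For $e$ outside $A$, we put
\begin{equation}\label{e:lift}
\alpha_q(e)=\gamma\,\gamma_1^{z_1}\gamma_2^{z_2}\cdots.
\end{equation}
A homomorphism of finitely generated free nilpotent groups of the same class is
an isomorphism if it is one on abelianizations. Hence every lift of a chain
isomorphism with a dissected inverse is an isomorphism on all pieces.

We fix a lift $\tilde\Phi$ of $\Phi$. Let $\bbG$ be the set of all lifts of all
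elements of $U$, where now $Y$ is replaced by $X$. By the above, $\bbG$ is a
group under composition, and the lifts of the maps $\Phi u$ are precisely the
composites $\tilde\Phi\alpha$ with $\alpha\in\bbG$.

We call an element of $\bbG$ \emph{elementary} if it fixes all edges of all the
graphs except for one edge $e$ outside $A$, and sends $e$ to $e\omega$, where
$\omega$ is a left-normed commutator of length $2,\ldots,k$ in the basic loops
of $X(\ell(e))$ at the end of $e$.

\begin{lem}\label{l:generators}
The group $\bbG$ is generated by the elementary elements together with one lift
of each generator of $U$.
\end{lem}

\begin{proof}
For $\alpha\in\bbG$ and an edge $e$, the loop
$\omega_e(\alpha)=e^{-1}\alpha(e)$ lies in the vertex group $F_e$ of
$\mcN^k_q(X(\ell(e)))$ at the end of $e$. For $j\geq2$, let $\bbG_j$ consist of
the $\alpha$ with $\omega_e(\alpha)\in\Gamma_jF_e$ for all $e$. Then $\bbG_2$ is
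the kernel of $\bbG\to U$, and $\bbG_{k+1}$ is trivial. We have
\[\omega_e(\alpha\alpha')=\omega_e(\alpha)\,\alpha(\omega_e(\alpha')).\]
Elements of $\bbG_2$ act trivially on the abelianization of $F_e$, and hence on
$\Gamma_jF_e/\Gamma_{j+1}F_e$. So the $\omega_e$ define a homomorphism
\[\bbG_j\to\prod_{e\notin A}\Gamma_jF_e/\Gamma_{j+1}F_e\]
with kernel $\bbG_{j+1}$. The images of the elementary elements with commutators
of length $j$ generate its target. The claim follows by descending induction
on $j$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:C}}

Let $R_qX$ be the free associative ring with one generator $t_e$ for each edge
$e$ of the $q$-th graph, modulo all monomials of degree greater than $k$. The
Magnus expansion $\mu(e)=1+t_e$ is defined on the free group on all edges, and
its kernel is $\Gamma_{k+1}$ \cite[Chapter~5]{MKS}. The vertex groups of $G_qX$
are free factors of this free group. Hence $\mu$ is well defined and injective
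on each set of arrows $v\to w$ of $\mcN_q^kX$.

A morphism $\alpha$ between any two of the groupoids $\mcN^k_qX$, $\mcN^k_{q'}Y$
that fixes the objects induces a ring homomorphism $R(\alpha)$, given by
$1+t_e\mapsto\mu(\alpha(e))$. The assignment $\alpha\mapsto R(\alpha)$ respects
composition and is injective.

Let $\vartheta$ run over the faces and degeneracies $q\to q'$ with $q,q'<m$, and
write $\vartheta^X$, $\vartheta^Y$ for their actions on $\mcN^kX$, $\mcN^kY$.
Consider the lattice
\[V=\bigoplus_\vartheta\Hom_\bbZ(R_qX,R_{q'}X),\]
on which $\bbG$ acts by conjugation, and its two elements
\[a=\big(R(\vartheta^X)\big)_\vartheta,\qquad
b=\big(R(\tilde\Phi_{q'})^{-1}R(\vartheta^Y)R(\tilde\Phi_q)\big)_\vartheta.\]
For $\alpha\in\bbG$, the lift $\tilde\Phi\alpha$ is simplicial if and only if
$\alpha\cdot a=b$. By Proposition~\ref{p:strict} and the remark following
Proposition~\ref{p:normal}, we conclude that
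\[\text{there is an equivalence $X\to Y$ relative to $A$}\iff b\in\bbG\,a.\]

Filter $R_qX$ by the powers of its augmentation ideal. The quotients are the
tensor powers $(\Ab_qX)^{\otimes j}$ with $j\leq k$, and $\bbG$ acts on them
through $U$. So $\bbG$ acts on $R_qX$, and hence on $V$, with bounded depth.
Lemma~\ref{l:generators} provides generators of $\bbG$, and
Proposition~\ref{p:orbit} decides whether $b\in\bbG a$. The running time is
treated in the next section.\qed

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Replace $Z'$ by its skeleton of dimension $\dim Z+2$. Let $X$ and $Y$ be the
mapping cylinders of $f$ and $g$, with the cylinder over $Z_0$ collapsed, and
let $A=Z\cup_{Z_0}Z'$. Take $\mcI$ to have one element. Both $X$ and $Y$
deformation retract to $Z'\subseteq A$. So $(X,A)$ is $1$-rigid, and every map
$X\to Y$ relative to $A$ is an equivalence. Such a map exists if and only if $f$
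and $g$ are homotopic relative to $Z_0$.
\end{proof}

\section{Polynomiality}\label{s:poly}

\subsection*{The running time in Theorem~\ref{thm:C}}

Propositions~\ref{p:normal} and~\ref{p:orbit} take polynomial time. It remains
to check that the input of the latter can be written down in polynomial time.

The numbers $m$ and $k$ are bounded. Each nondegenerate simplex gives rise to a
bounded number of edges in each graph. A graph with $\epsilon$ edges gives a
ring $R_q$ of rank at most $(\epsilon+1)^k$, so $V$ has polynomial rank. The
maps $\psi_q$ are computed from $\psi$ by linear algebra.

Basic loops have polynomial length. There are polynomially many elementary
elements, and each is given by a word of polynomial length. The words
\eqref{e:lift} may be exponentially long, but we never write them out. Their
exponents $z_j$ have polynomial bit size, and formula \eqref{e:binomial}, applied
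to $\mu(\gamma_j)$ with $k+1$ in place of $N$, computes $\mu(\gamma_j^{z_j})$ in
polynomial time.

Finally, each column of a matrix $R(\alpha)$ is a product of at most $k$ of the
elements $\mu(\alpha(e))-1$. Inverses are found by linear algebra. This gives
$a$, $b$ and the matrices of the generators of $\bbG$ on $V$.\qed

\subsection*{The running time in Theorem~\ref{thm:B}}

We have to construct $T_f$, $T_g$, $X_f$ and $X_g$. Realize $M$ in the Euclidean
space spanned by its vertices. Describe the image under $f$ of each simplex of
the given subdivision of $K$ by rational linear equations and inequalities. Cut
all simplices of $M$ by all the resulting hyperplanes. Since $h$ hyperplanes cut
a $d$-simplex into $O(h^d)$ cells, we obtain in polynomial time a subdivision of
$M$ into convex cells in which $f(K)$ is a subcomplex. Do the same for $g$.

These two cell complexes induce two subdivisions of $K$. Take the pairwise
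intersections of their cells, subdivide barycentrically, and call the resulting
triangulation $K$ again. Extend it to a triangulation $T_f$ by coning off the
cells outside $f(K)$ from their barycentres, in the order of increasing
dimension. Every simplex of $T_f$ outside $f(K)$ has such a barycentre as a
vertex, so $f(K)$ is full. Construct $T_g$ in the same way.

Next, form the derived subdivisions of $T_f$ and $T_g$ from the proof of
Lemma~\ref{l:pieces}. Take the pairwise intersections of their simplices and
subdivide barycentrically. In this triangulation of $M$, all $M_f(\rho)$ and
$M_g(\rho)$ are subcomplexes. Its product with $\Delta^1$, labelled in the two
ways, gives $X_f$ and $X_g$. We have performed a bounded number of operations,
each of which takes polynomial time in fixed dimension.\qed

\end{document}
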